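# A Caldero–Chapoton map for modules of infinite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr C$ be a Hom-finite 2-Calabi–Yau triangulated category with a countable cluster tilting subcategory $\mathscr T$. The Caldero–Chapoton map of Jørgensen and Palu is defined on the objects whose $\mathscr T$-modules have finite length.

We extend it to all objects, with values in a field of characteristic zero. The extension satisfies every exchange relation, except possibly at pairs of objects which carry a configuration of submodules called a balanced ladder. No enhancement or grading of $\mathscr C$ is used.

Two criteria exclude balanced ladders. In particular, the extension is a cluster character whenever only finitely many indecomposable objects of $\mathscr T$ lie on cycles.

## 0. Introduction

A cluster character turns direct sums into products and one-dimensional extension spaces into exchange relations. The first example is due to Caldero and Chapoton [CC]. Palu [Pa] constructed one on every Hom-finite 2-Calabi–Yau category with a cluster tilting object.

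Jørgensen and Palu [JP] allowed the cluster tilting subcategory $\mathscr T$ to be infinite. Their map $\rho^{\mathscr T}$ is defined at $c$ when the module $Gc=\mathscr C(-,\Sigma c)|_{\mathscr T}$ has finite length. They showed that it need not have a *positive* extension to the other objects. It is natural to ask whether it has any extension which is a cluster character.

There are two difficulties. A module of infinite length has infinitely many Grassmannians. Moreover, Palu's proof rests on the fact that a pair of submodules lifts to exactly one of two middle terms, and this is only known for finitely presented submodules. We show that it can fail for other submodules only at the limit of a *ladder*, and that only *balanced* ladders affect the outcome. These terms are defined in (2.3).

**Theorem A.** *There are a field $K\supseteq\mathbb Q(x_t)_{t\in\operatorname{ind}\mathscr T}$ and a map $\rho:\operatorname{obj}\mathscr C\to K$, constant on isomorphism classes, with the following properties.*

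1. *$\rho(c)=\rho^{\mathscr T}(c)$ if $Gc$ has finite length. In particular, $\rho(t)=x_t$.*
2. *$\rho(c\oplus c')=\rho(c)\rho(c')$ for all $c,c'$.*
3. *Let $\dim\operatorname{Ext}^1(m,\ell)=1$, with non-split triangles $m\to b\to\ell$ and $\ell\to b'\to m$. If $(m,\ell)$ carries no balanced ladder, then*
$$\rho(m)\rho(\ell)=\rho(b)+\rho(b').$$

The proviso in (3) is automatic if one of $Gm$, $G\ell$ has finite length. It is also automatic for the Auslander–Reiten triangle ending in an object with endomorphism ring $\mathbb C$. The next theorem gives conditions under which it always holds.

**Theorem B.** *The map $\rho$ is a cluster character on all of $\mathscr C$ in each of the following cases.*

1. *Only finitely many indecomposable objects of $\mathscr T$ lie on a cycle of non-zero non-isomorphisms in $\operatorname{ind}\mathscr T$.*
2. *For each finitely presented $\mathscr T$-module $M$ there is a finite set $S\subseteq\operatorname{ind}\mathscr T$ such that every $t\in\operatorname{ind}\mathscr T$ has a morphism to an object of $\operatorname{add}S$ which $M$ sends to an isomorphism.*

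These results fall short of an unconditional existence theorem. We know no example of a balanced ladder, but we cannot prove that none exists.

The closest earlier work is by Paquette and Yıldırım [PY], who sum over finitely presented submodules in discrete cluster categories of type $A$. Cluster characters beyond the setting of [Pa] are also studied by Plamondon [Pl] and by Grabowski and Pressland [GP]. Our truncated Grassmannians are those of the modified Caldero–Chapoton map of Holm and Jørgensen [HJ2]. The lifting argument goes back to Caldero and Keller [CK] and to [Pa]. A ladder is an instance of the order property of model theory.

Section 1 collects facts on modules and indices, and Section 2 introduces ladders. Section 3 computes the error in the exchange relation caused by truncating $\mathscr T$. Theorems A and B are proved in Sections 4 and 5. Section 6 treats the cluster category of type $A_\infty$, where we also determine exactly when a positive extension exists.

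## 1. Modules and exponents

**(1.1) Setup.** Throughout, $\mathscr C$ is a $\mathbb C$-linear Hom-finite Krull–Schmidt triangulated category which is 2-Calabi–Yau, with shift functor $\Sigma$. We fix a cluster tilting subcategory $\mathscr T$, and assume that the set $T$ of its indecomposable objects is countable. "Almost all" means all but finitely many.

**(1.2) Modules.** We use the following facts from [JP, sec. 1]. A $\mathscr T$-module is a contravariant linear functor to vector spaces. The finitely presented modules form an exact abelian subcategory $\operatorname{mod}\mathscr T$, so finitely generated submodules of finitely presented modules are finitely presented. The simple modules $S_t$, for $t\in T$, are finitely presented.

Put $F c=\mathscr C(-,c)|_{\mathscr T}$ and $G=F\Sigma$. Every finitely presented module has the form $Gc$.

Unless stated otherwise, submodules are arbitrary. A submodule $N$ of a finitely presented module has a dimension vector
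$$\underline{\dim}\,N=(\dim N(t))_{t\in T}\in\mathbb Z^T,$$
possibly with infinite support. Let $\Gamma\subseteq\mathbb Z^T$ be the subgroup generated by the dimension vectors of finitely presented modules.

**(1.3) Index and coindex.** For $a\in\mathscr C$, choose triangles
$$t_1\to t_0\to a\to\Sigma t_1,\qquad \Sigma t^1\to a\to\Sigma^2t^0\to\Sigma^2t^1$$
with $t_i,t^i\in\mathscr T$. Set $\operatorname{ind}a=[t_0]-[t_1]$ and $\operatorname{coind}a=[t^0]-[t^1]$ in $K_0^{\rm split}(\mathscr T)$. By [JP, 1.5] there is a homomorphism
$$\theta:K_0(\operatorname{mod}\mathscr T)\to K_0^{\rm split}(\mathscr T),\qquad [Fa]\mapsto\operatorname{coind}a-\operatorname{ind}a .$$

The second triangle gives an injective copresentation
$$0\to Fa\to D\mathscr T(t^0,-)\to D\mathscr T(t^1,-).\tag{1}$$
Hence every non-zero submodule of a finitely presented module contains a simple module. Also, for each finitely presented $M$,
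$$\operatorname{Hom}(S_u,M)=0=\operatorname{Ext}^1(S_u,M)\quad\text{for almost all }u\in T.\tag{2}$$

For $\alpha=\sum\alpha_t[t]\in K_0^{\rm split}(\mathscr T)$ and $e\in\mathbb Z^T$, write $x^\alpha=\prod x_t^{\alpha_t}$ and $\langle\alpha,e\rangle=\sum\alpha_te_t$.

**(1.4) Lemma.** *For $A,B\in\operatorname{mod}\mathscr T$,*
$$\langle\theta(A),\underline{\dim}\,B\rangle=-\langle\theta(B),\underline{\dim}\,A\rangle .$$
*Consequently $\theta$ factors through $\Gamma$, and $\theta(e)_u=-\langle\theta(S_u),e\rangle$ for $e\in\Gamma$ and $u\in T$.*

*Proof.* We follow the method of [Pa, sec. 3]. Let $p(a,b)$ be the dimension of the space of morphisms $a\to b$ factoring through $\Sigma\mathscr T$, and put $h(a,b)=\dim\mathscr C(a,b)-p(a,b)$.

Apply $\mathscr C(-,b)$ to the first triangle of (1.3) and $\mathscr C(b,-)$ to the second. Using $\mathscr C(b,\Sigma^2t)\cong D\mathscr C(t,b)$, we get
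$$\langle\operatorname{ind}a,\underline{\dim}\,Fb\rangle=h(a,b)-p(a,\Sigma b),$$
$$\langle\operatorname{coind}a,\underline{\dim}\,Fb\rangle=h(b,a)-p(\Sigma^{-1}b,a).$$

The map $\mathscr C(b,a)\to\mathscr C(b,\Sigma^2t^0)$ has rank $h(b,a)$. Its dual $\mathscr C(t^0,b)\to\mathscr C(\Sigma^{-2}a,b)$ has as image the morphisms factoring through $\mathscr T$. So $h(b,a)=p(\Sigma^{-1}a,\Sigma b)$, and therefore
$$p(a,\Sigma b)+p(b,\Sigma a)=\dim\operatorname{Ext}^1(a,b)=p(\Sigma^{-1}a,b)+p(\Sigma^{-1}b,a).$$
These formulae give the first assertion for $A=Fa$ and $B=Fb$. Taking $B=S_u$ gives the second. $\square$

**(1.5) The map of Jørgensen and Palu.** If $Gc$ has finite length, then
$$\rho^{\mathscr T}(c)=x^{-\operatorname{coind}\Sigma c}\sum_e\chi(\operatorname{Gr}_e(Gc))\,x^{\theta(e)}\in L,\qquad L=\mathbb Z[x_t^{\pm1}]_{t\in T}.$$
Here $\operatorname{Gr}_e$ is the variety of submodules with dimension vector $e$, and $\chi$ is the Euler characteristic.

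## 2. Ladders

**(2.1) Lifts.** Call $(m,\ell)$ a *crossing pair* if $\dim\operatorname{Ext}^1(m,\ell)=1$. Its non-split triangles give exact sequences
$$Gm\xrightarrow{\,i\,}Gb\xrightarrow{\,p\,}G\ell,\qquad G\ell\xrightarrow{\,i'\,}Gb'\xrightarrow{\,p'\,}Gm .$$
Put $d=\underline{\dim}\ker i$ and $d'=\underline{\dim}\ker i'$. Both lie in $\Gamma$. By [Pa, prop. 2.2], which holds in Setup 1.1 by [JP, 1.3],
$$\operatorname{coind}\Sigma m+\operatorname{coind}\Sigma\ell=\operatorname{coind}\Sigma b+\theta(d)=\operatorname{coind}\Sigma b'+\theta(d').\tag{3}$$

Let $U\subseteq Gm$ and $V\subseteq G\ell$ be submodules.

- A *lift of $(U,V)$ to $b$* is a submodule $E\subseteq Gb$ with $i^{-1}E=U$ and $pE=V$.
- A *lift of $(U,V)$ to $b'$* is a submodule $E'\subseteq Gb'$ with $i'^{-1}E'=V$ and $p'E'=U$.

The pair $(U,V)$ is *ambiguous* if it has lifts of both kinds.

Liftability to $b$ is preserved when $U$ is enlarged or $V$ is shrunk. Indeed, if $U\subseteq U_1$ and $V_1\subseteq V$, then $(E\cap p^{-1}V_1)+iU_1$ lifts $(U_1,V_1)$. Likewise, liftability to $b'$ is preserved when $V$ is enlarged or $U$ is shrunk.

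**(2.2) Proposition** ([Pa, prop. 4.3], [JP, 1.3]). *If $U$ and $V$ are finitely presented, then $(U,V)$ lifts to exactly one of $b$ and $b'$.*

**(2.3) Definition.** A *ladder* on $(m,\ell)$ consists of chains of finitely presented submodules
$$U_1\subseteq U_2\subseteq\cdots\subseteq Gm,\qquad V_1\subseteq V_2\subseteq\cdots\subseteq G\ell$$
such that $(U_j,V_k)$ lifts to $b$ if and only if $j\ge k$. Its *limit* is $(U,V)=(\bigcup U_j,\bigcup V_k)$.

The ladder is *balanced* if some finitely presented module has a submodule $W$ with
$$\underline{\dim}\,U+\underline{\dim}\,V+\underline{\dim}\,W\in\Gamma .$$

Both chains of a ladder are strictly increasing, so neither $U$ nor $V$ is finitely generated.

**(2.4) Lemma.** *Every ambiguous pair is the limit of a ladder.*

*Proof.* Let $E$ lift $(U,V)$ to $b$, and let $U^0\subseteq U$ and $V^0\subseteq V$ be finitely generated. Let $E^0\subseteq E$ be generated by $iU^0$ together with preimages of finitely many generators of $V^0$. Then $pE^0=V^0$. The module $U^1=i^{-1}E^0$ is finitely presented and satisfies $U^0\subseteq U^1\subseteq U$, and $(U^1,V^0)$ lifts to $b$.

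Symmetrically, there is a finitely presented $V^1$ with $V^0\subseteq V^1\subseteq V$ such that $(U^0,V^1)$ lifts to $b'$.

Apply these two steps alternately. We obtain chains in which $(U_j,V_j)$ lifts to $b$ and $(U_j,V_{j+1})$ lifts to $b'$. The modules $U$ and $V$ are countably generated, so by including one further generator at each step we can make the chains exhaust them. By (2.1) and (2.2), the chains form a ladder. $\square$

**(2.5) Examples.** If $Gm$ or $G\ell$ has finite length, then $(m,\ell)$ carries no ladder.

Suppose $\operatorname{End}\ell=\mathbb C$ and $m=\Sigma\ell$. Then $m\to b\to\ell$ is an Auslander–Reiten triangle and $b'=0$. Only one pair of submodules lifts to $b'$, so again there is no ladder.

## 3. Truncated Grassmannians

**(3.1) Truncation.** For a finite set $S\subseteq T$ and a module $M$, let $M|_S$ be the restriction of $M$ to $\operatorname{add}S$. For $c\in\mathscr C$, define
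$$\Phi_S(c)=\sum_{e\in\mathbb Z^S}\chi\big(\operatorname{Gr}_e(Gc|_S)\big)\,y^e\in\mathbb Z[\mathbb Z^S].$$
The sum is finite because $Gc|_S$ is finite dimensional.

Restriction is exact, so lifts and ambiguous pairs make sense for submodules of $Gm|_S$ and $G\ell|_S$. The ambiguous pairs with $\underline{\dim}\,U+\underline{\dim}\,V=e$ form a constructible set $\operatorname{Amb}_e$. Put
$$A_S(m,\ell)=\sum_e\chi(\operatorname{Amb}_e)\,y^e .$$

**(3.2) Proposition.** *We have $\Phi_S(c\oplus c')=\Phi_S(c)\Phi_S(c')$. For a crossing pair,*
$$\Phi_S(m)\Phi_S(\ell)=y^{d|_S}\Phi_S(b)+y^{d'|_S}\Phi_S(b')-A_S(m,\ell).$$

*Proof.* We work over $\operatorname{add}S$. If $(U,V)$ lifts to $b$, then its lifts correspond to the splittings of
$$0\to (Gm|_S)/U\to p^{-1}V/iU\to V\to0 .$$
They therefore form an affine space, and each has dimension vector $\underline{\dim}\,U+\underline{\dim}\,V-d|_S$.

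So $y^{d|_S}\Phi_S(b)$ is the generating polynomial of the Euler characteristics of the sets of pairs which lift to $b$. The same holds for $b'$. The same argument for a split sequence, where every pair lifts, proves multiplicativity.

Every pair $(U,V)$ over $\operatorname{add}S$ lifts to at least one of $b$ and $b'$. Indeed, the submodules of $Gm$ and $G\ell$ generated by $U$ and $V$ are finitely presented and restrict to $U$ and $V$. By (2.2) they have a lift, and we can restrict it. The formula now follows by inclusion and exclusion. $\square$

**(3.3) Projection onto a subgroup.** Let $H\subseteq\Gamma$ be finitely generated. For all sufficiently large finite $S$, the restriction $H\to\mathbb Z^S$ is injective. For such $S$, define an additive map $\pi_S:\mathbb Z[\mathbb Z^S]\to L$ by
$$\pi_S(y^f)=\begin{cases}x^{\theta(e)}&\text{if }f=e|_S\text{ with }e\in H,\\ 0&\text{if there is no such }e.\end{cases}$$
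This is well defined by (1.4). It satisfies
$$\pi_S(y^{e|_S}P)=x^{\theta(e)}\pi_S(P)\qquad(e\in H,\ P\in\mathbb Z[\mathbb Z^S]).\tag{4}$$

Fix finite sets $S_1\subseteq S_2\subseteq\cdots$ with union $T$.

**(3.4) Proposition.** *Let $(m,\ell)$ be a crossing pair without a balanced ladder, and let $n\in\mathscr C$. Then for all large $j$,*
$$\pi_{S_j}\big(\Phi_{S_j}(n)\,A_{S_j}(m,\ell)\big)=0 .$$

*Proof.* We may assume that $H\to\mathbb Z^{S_1}$ is injective. For $e\in H$, let $X_j(e)$ be the set of tuples $(W,U,V,E,E')$ over $\operatorname{add}S_j$ such that:

- $W$, $U$, $V$ are submodules of the restrictions of $Gn$, $Gm$, $G\ell$;
- $E$ and $E'$ lift $(U,V)$ to $b$ and $b'$;
- $\underline{\dim}\,W+\underline{\dim}\,U+\underline{\dim}\,V=e|_{S_j}$.

This is a constructible subset of a finite union of products of Grassmannians. Restriction gives algebraic maps $X_{j+1}(e)\to X_j(e)$. It is enough to show that for large $j$, all the sets $X_j(e)$ are empty.

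If $X_j(e)\neq\emptyset$, then
$$0\le e|_{S_1}\le\underline{\dim}\,G(n\oplus m\oplus\ell)|_{S_1},$$
which leaves finitely many possibilities for $e$. So if the assertion fails, there is a single $e\in H$ with $X_j(e)\ne\emptyset$ for all $j$.

Since $\mathbb C$ is uncountable, a decreasing sequence of non-empty constructible sets has non-empty intersection. Choose a point of $X_1(e)$ lying in the image of every $X_j(e)$. Apply the same fact to the fibres over this point, and continue. This produces a point of $\varprojlim X_j(e)$.

Such a point consists of a submodule $W\subseteq Gn$ and an ambiguous pair $(U,V)$ whose three dimension vectors add up to $e\in\Gamma$. By (2.4), $(U,V)$ is the limit of a ladder, and this ladder is balanced. This is a contradiction. $\square$

## 4. The extended Caldero–Chapoton map

**(4.1) The universal ring.** Let $\mathcal A$ be the free $L$-module on the isomorphism classes $[c]$ of objects of $\mathscr C$. It is a commutative $L$-algebra with $[c][c']=[c\oplus c']$ and $1=[0]$. Let $I\subseteq\mathcal A$ be the ideal generated by the elements

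- (a) $[c]-\rho^{\mathscr T}(c)$, where $Gc$ has finite length;
- (b) $[m\oplus\ell]-[b]-[b']$, where $(m,\ell)$ is a crossing pair without a balanced ladder.

**(4.2) Theorem.** *We have $I\cap L=0$.*

*Proof.* Let $P\in I\cap L$, and write it as a finite sum
$$P=\sum_\nu\lambda_\nu\,[n_\nu]\,r_\nu$$
with $\lambda_\nu\in L$, $n_\nu\in\mathscr C$, and each $r_\nu$ of type (a) or (b).

Let $H\subseteq\Gamma$ be generated by the following finitely many vectors:

- the dimension vectors of the composition factors of $Gc$, for the relations of type (a) which occur;
- the vectors $d$ and $d'$, for the relations of type (b) which occur.

Take $S=S_j$ with $j$ so large that $H\to\mathbb Z^S$ is injective, that $S$ contains the supports of these modules $Gc$, and that (3.4) applies to each term of type (b). Define an $L$-linear map $f:\mathcal A\to L$ by
$$f([c])=x^{-\operatorname{coind}\Sigma c}\,\pi_S(\Phi_S(c)).$$
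Then $f(1)=1$, so $f(P)=P$. We show that $f([n]r)=0$ for each term $[n]r$ of the sum.

Suppose $r$ has type (a). The submodules of $Gc|_S$ are those of $Gc$, and their dimension vectors lie in $H$. By multiplicativity of $\Phi_S$ and (4),
$$f([n\oplus c])=\rho^{\mathscr T}(c)\,f([n]).$$

Suppose $r$ has type (b). By (3.2), (3.4) and (4),
$$\pi_S\Phi_S(n\oplus m\oplus\ell)=x^{\theta(d)}\,\pi_S\Phi_S(n\oplus b)+x^{\theta(d')}\,\pi_S\Phi_S(n\oplus b').$$
Multiply by $x^{-\operatorname{coind}\Sigma(n\oplus m\oplus\ell)}$ and use (3). This gives
$$f([n\oplus m\oplus\ell])=f([n\oplus b])+f([n\oplus b']).$$

Hence $P=f(P)=0$. $\square$

**(4.3) Proof of Theorem A.** By (4.2), $L$ embeds in $\mathcal A/I$. Inverting the non-zero elements of $L$ gives a non-zero algebra over $\mathbb Q(x_t)_{t\in T}$. Let $K$ be its quotient by a maximal ideal, and let $\rho(c)$ be the image of $[c]$. Properties (1)–(3) hold by construction. $\square$

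**(4.4) Remark.** The map $f$ is not multiplicative, and it depends on the finitely many relations under consideration. This is why no convergence is needed. It also means that the proof does not single out a canonical $\rho$.

## 5. Excluding balanced ladders

**(5.1) Lemma.** *Suppose that the following condition holds.*

$(\ast)$ *If $N$ is a submodule of a finitely presented module and $\underline{\dim}\,N\in\Gamma$, then $N$ is finitely generated.*

*Then there are no balanced ladders, and $\rho$ is a cluster character.*

*Proof.* For a balanced ladder, $(\ast)$ makes $U\oplus V\oplus W$ finitely generated. But $U$ is not finitely generated. $\square$

Theorem B therefore follows from the next two propositions.

**(5.2) Proposition.** *Condition (2) of Theorem B implies $(\ast)$.*

*Proof.* Let $N\subseteq M$, and let $\underline{\dim}\,N=\underline{\dim}\,A-\underline{\dim}\,A'$ with $M$, $A$, $A'$ finitely presented. Choose $S$ for the module $M\oplus A\oplus A'$.

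Given $t\in T$, take $\sigma:t\to s$ with $s\in\operatorname{add}S$ such that $M(\sigma)$, $A(\sigma)$ and $A'(\sigma)$ are bijective. Then $N(\sigma):N(s)\to N(t)$ is injective, and its source and target have the same dimension. So it is surjective, and $N$ is generated by the finite dimensional space $N|_S$. $\square$

**(5.3) Proposition.** *Condition (1) of Theorem B implies $(\ast)$.*

*Proof.* *Step 1: local structure.* Let $u\in T$ lie on no cycle, so that $\operatorname{End}u=\mathbb C$. By [IY, thm. 5.3] there are exchange triangles
$$u^*\to b_u\to u,\qquad u\to b'_u\to u^* .$$
Here $b_u\to u$ is a sink map in $\mathscr T$ and $u\to b_u'$ is a source map in $\mathscr T$. They give $S_u=Gu^*$ and
$$\theta(S_u)=[b_u]-[b_u'],$$
and an exact sequence $Fb_u'\to Fb_u\to Fu\to S_u\to0$. As $u$ lies on no cycle, $\mathscr T(b_u',b_u)=0$. So
$$0\to Fb_u\to Fu\to S_u\to0$$
is a projective resolution.

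Let $M$ be finitely presented. By (2), the map $M(u)\to M(b_u)$ is bijective for almost all $u$. The map $M(b_u')\to M(u)$ is surjective for almost all $u$, since $M$ is finitely generated. By (1.4),
$$\dim M(b_u')-\dim M(b_u)=\theta(M)_u,$$
which vanishes for almost all $u$. Hence there is a finite set $S^0$ such that each $u\notin S^0$ lies on no cycle and both maps
$$M(b_u')\to M(u)\to M(b_u)$$
are bijective.

If $N'\subseteq M$ is finitely presented and $u\notin S^0$, then the corresponding maps for $N'$ are injective. Therefore
$$\theta(N')_u=\dim N'(b_u')-\dim N'(b_u)\le0,\tag{5}$$
and equality forces $N'(u)\to N'(b_u)$ to be bijective.

*Step 2: comparison with a finitely generated submodule.* Let $N\subseteq M$ have dimension vector $e\in\Gamma$. Enlarge $S^0$ so that it contains the support of $\theta(e)$. Let $S\supseteq S^0$ be a finite set containing the supports of $\theta(M)$ and of $\theta(S_u)$ for $u\in S^0$. Let $N'\subseteq N$ be generated by $N|_S$.

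Then $N'$ is finitely presented and $N'|_S=N|_S$. By (1.4), $\theta(N')_u=\theta(e)_u$ for $u\in S^0$, and
$$\langle\theta(N'),\underline{\dim}\,M\rangle=-\langle\theta(M),\underline{\dim}\,N'\rangle=-\langle\theta(M),e\rangle=\langle\theta(e),\underline{\dim}\,M\rangle .$$
Subtracting the contributions of $S^0$ leaves
$$\sum_{u\notin S^0}\theta(N')_u\,\dim M(u)=0 .$$
By (5), every term is zero. So for each $u\notin S^0$, either $M(u)=0$ or $N'(u)\to N'(b_u)$ is bijective. In both cases $(M/N')(u)\to(M/N')(b_u)$ is injective.

Thus every simple submodule of $M/N'$ has the form $S_u$ with $u\in S^0$. The submodule $N/N'$ vanishes on $S^0$, so it contains no simple module. By (1), it is zero. Hence $N=N'$ is finitely generated. $\square$

## 6. The cluster category of Dynkin type $A_\infty$

**(6.1) Arcs.** Let $\mathscr D$ be the category of [HJ1]. Its indecomposable objects are the arcs $(i,j)$ of integers with $j\ge i+2$, and $\Sigma(i,j)=(i-1,j-1)$. We put $(i,i+1)=0$.

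The space $\operatorname{Ext}^1$ between two arcs is one-dimensional if they cross, and zero otherwise. For $i<k<j<l$, the non-split triangles are
$$(i,j)\to(i,l)\oplus(k,j)\to(k,l),\qquad(k,l)\to(i,k)\oplus(j,l)\to(i,j);$$
see [HJ1] and [IT].

A cluster tilting subcategory is a maximal non-crossing set of arcs which is locally finite or has a fountain. In the locally finite case every $Gc$ has finite length. So assume that $\mathscr T$ has a fountain at $0$.

**(6.2) Proposition.** *Condition (2) of Theorem B holds. Hence $\rho^{\mathscr T}$ extends to a cluster character on $\mathscr D$.*

*Proof.* Let $M=Gc$. Choose $r>1$ such that all endpoints of summands of $c$ lie in $[-r,r]$, and choose $s=(a',0)\in T$ with $a'<-r-1$.

Almost every $t\in T$ with $M(t)\ne0$ is either $(a,0)$ with $a<a'$ or $(0,a)$ with $a>r+1$. Such a $t$ crosses $\Sigma^{-1}s=(a'+1,1)$. So there is a triangle
$$\Sigma^{-1}s\to z\to t\xrightarrow{\ \sigma\ }s,$$
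where $z=(a,a'+1)$ in the first case and $z=(a'+1,a)$ in the second. Neither $z$ nor $\Sigma z$ crosses a summand of $c$, so $M(\sigma)$ is bijective.

Let $S$ consist of $s$ and the finitely many remaining $t$ with $M(t)\neq0$. If $M(t)=0$, use the morphism $t\to0$. $\square$

Jørgensen and Palu proved that there is no positive extension for the simplest fountain. The next result gives the exact criterion for every fountain.

Let $1=a_1<a_2<\cdots$ be the positive neighbours of $0$, and let $-1=a_{-1}>a_{-2}>\cdots$ be the negative ones. Boundary segments count as arcs here. Choose numbers $\xi_t>0$ for $t\in T$, and write $\xi(i,j)=\xi(j,i)$, with $\xi(i,i+1)=1$.

**(6.3) Theorem.** *There is a cluster character $\lambda:\operatorname{obj}\mathscr D\to\mathbb R_{>0}$ with $\lambda(t)=\xi_t$ for all $t\in T$ if and only if*
$$\sum_{k\ge1}\left(\frac{\xi(a_k,a_{k+1})}{\xi(0,a_k)\,\xi(0,a_{k+1})}+\frac{\xi(a_{-k},a_{-k-1})}{\xi(0,a_{-k})\,\xi(0,a_{-k-1})}\right)<\infty .$$
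*In particular, for no fountain is there a positive cluster character equal to $1$ on $T$.*

*Proof.* A cluster character on $\mathscr D$ is the same as a family $\lambda_{ij}$, for $i<j$, which satisfies the Ptolemy relations and $\lambda_{i,i+1}=1$. If $0\le i<j$ or $i<j\le0$, then $\lambda_{ij}$ is determined by $\xi$ and is positive [JP, sec. 6].

For $0<i<j$, the Ptolemy relations give
$$\frac{\lambda_{ij}}{\lambda_{0i}\lambda_{0j}}=\sum_{l=i}^{j-1}\frac1{\lambda_{0l}\lambda_{0,l+1}} .$$
So the first half of the series in the theorem has sum $\sum_{l\ge1}(\lambda_{0l}\lambda_{0,l+1})^{-1}$. The second half is described symmetrically.

Suppose $\lambda$ exists. The Ptolemy relation for $-1<0<l<l+1$ reads
$$\frac{\lambda_{-1,l}}{\lambda_{0l}}-\frac{\lambda_{-1,l+1}}{\lambda_{0,l+1}}=\frac1{\lambda_{0l}\lambda_{0,l+1}} .$$
The left side telescopes, and its quotients are positive, so the first half converges. The second half converges by symmetry.

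Conversely, suppose the series converges. Put $v_0=(1,0)$ and
$$v_j=\lambda_{0j}\Big(\sum_{l\ge j}\frac1{\lambda_{0l}\lambda_{0,l+1}},\ 1\Big)\quad(j>0),$$
$$v_j=\lambda_{j0}\Big(\sum_{l\le j}\frac1{\lambda_{l-1,0}\lambda_{l0}},\ -1\Big)\quad(j<0).$$
The numbers $\det(v_i,v_j)$ for $i<j$ are positive and satisfy the Ptolemy relations. They equal $\lambda_{ij}$ whenever $0\le i<j$ or $i<j\le0$, so they define the required character. $\square$
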